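\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\title{Generalized Hermitian Curves and Codes\\ for All Elementary Symmetric Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Qi}{Q_{\infty}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\maketitle

\section{Introduction and preliminary results}

This paper is about the Weierstrass semigroup $WS(\Qi)$ of the place at infinity of the curves
\begin{equation}\label{sym}
  s_{r,1}(y)=s_{r,j}(x),\qquad 2\le j\le r,
\end{equation}
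over $\F_{q^r}$, and about the codes built on them. Here $q$ is a power of a prime $p$, and $s_{r,j}(x)$ is the $j$-th elementary symmetric polynomial in $x,x^q,\dots,x^{q^{r-1}}$. Bulygin \cite{Bu} determined the semigroup for $q=j=2$, and Munuera, Sep\'ulveda and Torres \cite{MST} did so for $j=2$ and every $q$. We determine it for every $q$, $r$ and $j$ (Theorem~\ref{thm:sym}). This is a case of a more general result, Theorem~\ref{thm:main}: for a large class of curves with separated variables, the generators can be read off from one run of the Euclidean algorithm.

Both theorems are proved in Section 2. In Sections 3 and 4 we use them to find the true minimum distance of the one-point codes in the whole range where the Goppa bound says nothing. The true distance can be much larger than the Feng--Rao bound, already for the codes of \cite{Bu}. Section 5 contains explicit computations, including a curve which shows that the main theorem cannot be freed from its hypothesis. Section 6 says what is left open.

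We begin with what is known. For $r=2$, equation \eqref{sym} defines the Hermitian curve, whose semigroup is $\langle q,q+1\rangle$. For $j=r$ it defines the norm-trace curve, whose semigroup is again generated by the pole orders of $x$ and $y$; see \cite{Ge}. For $j=2$ it defines the generalized Hermitian curve of Garcia and Stichtenoth \cite{GS}, where a third generator appears.

\begin{theorem}[\cite{Bu}, Theorem 2.4, for $q=2$; \cite{MST} for all $q$]\label{thm:known}
For $j=2$,
\[
  WS(\Qi)=\langle q^{r-1},\ q^{r-1}+q^{r-2},\ q^r+1\rangle .
\]
\end{theorem}

\begin{remark}\label{rem:earlier}
(i) The function fields \eqref{sym} with arbitrary $j$ were studied by Deolalikar \cite{De}. We know of no earlier computation of their semigroups for $2<j<r$.

(ii) Borges and Concei\c{c}\~ao \cite{BC} consider the wider family $s_{r,1}(y)=f(x)$, where $f$ is a minimal value set polynomial with value set $\F_q$. Such a polynomial has the form
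\begin{equation}\label{mvsp}
  f(x)=\sum_{S\subseteq\{0,\dots,r-1\}}c_S\,x^{[S]},\qquad
  [S]=\sum_{i\in S}q^i,\qquad c_S\in\F_{q^r},\quad c_{S+1}=c_S^q,
\end{equation}
where $S+1$ is the cyclic shift of $S$ modulo $r$. For $f=s_{r,1}(x^{1+q^b})\bmod (x^{q^r}-x)$ with $r/2\le b<r$ and $\gcd(b,r)=1$, the semigroup was found in \cite{BC,BST}. It is telescopic, with at most five generators. Some subcovers of these curves are treated in \cite{BCT}. Our theorem contains the case $b=r-1$ of \cite{BST}, but not the other values of $b$.
\end{remark}

We now describe the class of curves that we treat. Let $K$ be a perfect field of characteristic $p$. A \emph{$q$-polynomial} is a polynomial $\sum c_iT^{q^i}$. It is separable exactly when $c_0\neq0$.

\begin{definition}\label{def:adm}
A curve over $K$ is \emph{admissible} if it has an equation
\begin{equation}\label{adm}
  A(y)=x^M\lambda(x)+h(x),
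\end{equation}
where
\begin{itemize}
\item $A$ is a monic separable additive polynomial whose degree $n>1$ is a power of $q$;
\item $\lambda$ is a separable $q$-polynomial with $\deg\lambda<n$;
\item $M$ is a positive multiple of $q\deg\lambda$;
\item $h$ is any polynomial of degree at most $M$.
\end{itemize}
\end{definition}

Irreducibility is not assumed; it will be proved. The next proposition shows that the curves \eqref{sym} are admissible. So are all the curves of Remark~\ref{rem:earlier}(ii) whose degree is as large as the size of the sets $S$ allows.

\begin{proposition}\label{prop:examples}
Let $2\le j\le r$. Let $f$ be as in \eqref{mvsp}, with $c_S=0$ for $|S|>j$ and $c_{\{0,\dots,j-1\}}\ne0$; for instance, $f=s_{r,j}$. Put $I=\{r-j+1,\dots,r-1\}$.

(a) The curve $s_{r,1}(y)=f(x)$ over $\F_{q^r}$ is admissible, with
\[
  n=q^{r-1},\qquad M=q^{r-1}+\dots+q^{r-j+1},\qquad
  \lambda(T)=\sum_{i=0}^{r-j}c_{I\cup\{i\}}T^{q^i}.
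\]

(b) For every $\alpha\in\F_{q^r}$ there are exactly $n$ elements $\beta\in\F_{q^r}$ with $s_{r,1}(\beta)=f(\alpha)$.
\end{proposition}

\begin{proof}
(a) The sets $I\cup\{0\}$ and $I\cup\{r-j\}$ are cyclic shifts of $\{0,\dots,j-1\}$. Hence $\lambda$ is separable of degree $q^{r-j}<n$, and $q^{r-j+1}$ divides $M=[I]$. The terms of $f$ with $S\supsetneq I$ add up to $x^M\lambda(x)$. Every other $S$ has $[S]\le M$, as one sees by comparing base $q$ digits from the top.

(b) The condition $c_{S+1}=c_S^q$ gives $f(\alpha)^q=f(\alpha)$, and the trace maps $\F_{q^r}$ onto $\F_q$ with fibres of size $n$.
\end{proof}

Let $P_\infty$ be the pole of $x$ in $K(x)$. Fix an extension of $v_{P_\infty}$ to an algebraic closure $\overline{K(x)}$, and write $\ord=-n\,v_{P_\infty}$, so that $\ord(x)=n$. The following standard criterion reduces our problem to the construction of $n$ polynomials.

\begin{proposition}\label{prop:criterion}
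Let $A$ be a monic separable additive polynomial of degree $n$, let $f\in K[x]$, and let $y\in\overline{K(x)}$ satisfy $A(y)=f(x)$. For $0\le m<n$ let $e_m\in K[x,y]$ be given by a monic polynomial of degree $m$ in $y$. Suppose that the numbers $w(m)=\ord(e_m)$ are integers, pairwise incongruent modulo $n$. Then:

(a) The curve $A(y)=f(x)$ is absolutely irreducible. The place $P_\infty$ is totally ramified in $F=K(x,y)$, and $\ord=-v_{\Qi}$ on $F$, where $\Qi$ is the place above it.

(b) The functions $x^ie_m$ with $i\ge0$, $0\le m<n$ and $in+w(m)\le s$ form a basis of $\LL(s\Qi)$. In particular, $WS(\Qi)$ consists of the numbers $in+w(m)$.

(c) The genus of $F$ is $g=\frac1n\sum_m w(m)-\frac{n-1}2$.
\end{proposition}

\begin{proof}
(a) On $\overline K(x)^*$ the function $\ord$ takes values in $n\mathbb Z$. So the $e_m$ are linearly independent over $\overline K(x)$, which gives absolute irreducibility. Their orders also show that the place of $F$ defined by $\ord$ has ramification index at least $n=[F:K(x)]$.

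(b) The derivative of $A$ is a nonzero constant. Hence $1,y,\dots,y^{n-1}$ is an integral basis at every finite place of $K(x)$, and these places are unramified \cite[Corollary 3.5.11]{St}. The ring of functions with no pole outside $\Qi$ is therefore
\[
  \bigoplus_m K[x]y^m=\bigoplus_m K[x]e_m .
\]
The functions $x^ie_m$ form a $K$-basis of this ring and have pairwise distinct orders, so (b) follows.

(c) The residue class of $w(m)$ contains $\lfloor w(m)/n\rfloor$ gaps, and the total number of gaps is $g$.
\end{proof}

\section{The Weierstrass semigroup at infinity}

In this section we fix an admissible curve \eqref{adm} and construct the polynomials $e_m$. The proof in \cite{Bu} cancels leading terms by hand, after raising to a Frobenius power. We take an $n$-th root of $x$ instead, and the cancellations then turn into divisions with remainder.

Recall from Ore \cite{Or} that if $\alpha$ and $\beta\neq 0$ are $q$-polynomials, then $\alpha=\kappa\circ\beta+\gamma$ for some $q$-polynomials $\kappa,\gamma$ with $\deg\gamma<\deg\beta$. As $\beta$ divides $\kappa\circ\beta$, the polynomial $\gamma$ is the usual remainder of $\alpha$ modulo $\beta$.

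\begin{definition}\label{def:euclid}
Apply the Euclidean algorithm to $T^n$ and $\lambda(T)$. Let $\lambda_0=T^n$, $\lambda_1=\lambda$, $\lambda_2,\dots,\lambda_k$ be the successive nonzero remainders, and put $d_i=\deg\lambda_i$. The $d_i$ are powers of $q$. Since $\lambda$ is separable, $\gcd(T^n,\lambda)=T$, so
\[
  n=d_0>d_1>\dots>d_k=1 .
\]
Put $n_i=n/d_{i-1}$ for $1\le i\le k+1$, and
\[
  a_0=n,\qquad a_i=Mn_i+d_i\quad(1\le i\le k).
\]
\end{definition}

Note that $1=n_1<n_2<\dots<n_{k+1}=n$. Since $qd_1\mid M$, the number $Mn_2$ is a multiple of $qn$, and $a_i/d_i\equiv1\pmod q$ for $1\le i\le k$.

Multiplying $y$ by a constant and rescaling the equation, we may assume that $\lambda$ is monic. This does not change the $d_i$. Let $\tau=x^{1/n}$, so that $\ord(\tau)=1$. Let $\mu_i$ be obtained from $\lambda_i$ by taking the $n$-th root of each coefficient, and put $\mu=\mu_1$. Then $\mu(\tau)^n=\lambda(x)$, and the $\mu_i$ are the remainders in the Euclidean algorithm for $T^n$ and $\mu$. The symbol $O(a)$ denotes an element of $\overline{K(x)}$ of order at most $a$. We will often use the rule $(\xi+O(a))^p=\xi^p+O(pa)$.

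\begin{lemma}\label{lem:y}
We have $y=\tau^M\bigl(\mu(\tau)+O(0)\bigr)$. In particular, $\ord(y)=a_1$.
\end{lemma}

\begin{proof}
The right side of \eqref{adm} has order $n(M+d_1)>0$. Hence $\ord(y)>0$ and $\ord(A(y))=n\ord(y)$, so $\ord(y)=M+d_1\le 2M$. Now
\[
  \bigl(y-\tau^M\mu(\tau)\bigr)^n=h(x)-\bigl(A(y)-y^n\bigr).
\]
Since $A$ is additive, $A(T)-T^n$ has degree at most $n/2$. So the right side has order at most $nM$.
\end{proof}

We want to imitate the Euclidean algorithm inside $K[x,y]$. The obstacle is that the powers $y^\pi$ carry different factors $\tau^{M\pi}$, whose ratios need not be powers of $x$. The next lemma removes this obstacle.

\begin{lemma}\label{lem:monomial}
Let $\pi\le\nu$ be powers of $q$ (with $\pi=1$ allowed), and let $\nu\ge n_2$. There is a monomial $Y_{\nu,\pi}=x^ay^b$ with $a,b\ge0$ such that
\[
  Y_{\nu,\pi}=\tau^{M\nu}\bigl(\mu(\tau)^\pi+O(0)\bigr).
\]
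If $\pi\ge n_2$, then $Y_{\nu,\pi}=x^{M(\nu-\pi)/n}y^\pi$. If $\pi<n_2$, then $b<n_2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:y},
\begin{equation}\label{ypi}
  y^\pi=\tau^{M\pi}\bigl(\mu(\tau)^\pi+O(0)\bigr).
\end{equation}
If $\pi\ge n_2$, then $n$ divides $M(\nu-\pi)$ and the stated monomial works.

Let $\pi<n_2$, so that $q\pi$ divides $n_2$. The numbers $n=n_2d_1$ and $q\pi a_1$ have greatest common divisor $q\pi d_1$, and this divides $M(\nu-\pi)$. So there are integers $a$ and $c$ with
\[
  an+c\,q\pi a_1=M(\nu-\pi),\qquad 0\le c<n_2/(q\pi).
\]
We have $a\ge0$, because
\[
  c\,q\pi a_1\le(n_2-q\pi)(M+d_1)<M(\nu-\pi)+n .
\]
The polynomial $\mu$ is monic of degree $d_1$, and its other terms have degree at most $d_1/q$. Since $d_1/q-d_1\le-d_1/q$, Lemma~\ref{lem:y} gives $y=\tau^{a_1}(1+O(-d_1/q))$. Raising this to the power $q\pi$ and then to the power $c$, we get
\[
  x^ay^{cq\pi}=\tau^{M(\nu-\pi)}\bigl(1+O(-\pi d_1)\bigr).
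\]
Multiply this by \eqref{ypi}. As $\ord(\mu(\tau)^\pi)=\pi d_1$, the monomial $x^ay^{cq\pi+\pi}$ has the required expansion. Finally, $cq\pi+\pi\le n_2-q\pi+\pi<n_2$.
\end{proof}

\begin{lemma}\label{lem:z}
For $1\le i\le k$ there is $z_i\in K[x,y]$, monic of degree $n_i$ in $y$, with $\ord(z_i)=a_i$.
\end{lemma}

\begin{proof}
Take $z_1=y$. For $1\le i<k$ write $\mu_{i-1}=\kappa_i\circ\mu_i+\mu_{i+1}$, where $\kappa_i$ is a $q$-polynomial of degree $d_{i-1}/d_i$. Define $q$-polynomials by $\alpha_0=\beta_1=T$, $\alpha_1=\beta_0=0$ and
\[
  \alpha_{i+1}=\alpha_{i-1}-\kappa_i\circ\alpha_i,\qquad
  \beta_{i+1}=\beta_{i-1}-\kappa_i\circ\beta_i .
\]
The $\kappa_i$ are additive and $\mu_0(\tau)=x$, so induction gives
\[
  \mu_i(\tau)=\alpha_i(x)+\beta_i(\mu(\tau)),\qquad \deg\beta_i=n_i\qquad(1\le i\le k).
\]
Let $i\ge2$, and write $\beta_i=\sum_\pi b_\pi T^\pi$, where $\pi$ runs over the powers of $q$ up to $n_i$. Since $n\mid Mn_i$, the element
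\begin{equation}\label{zi}
  z=x^{Mn_i/n}\alpha_i(x)+\sum_\pi b_\pi Y_{n_i,\pi}
\end{equation}
lies in $K[x,y]$. By Lemma~\ref{lem:monomial},
\[
  z=\tau^{Mn_i}\bigl(\mu_i(\tau)+O(0)\bigr).
\]
As $d_i\ge1$, its order is $Mn_i+d_i=a_i$. We have $Y_{n_i,n_i}=y^{n_i}$, and all the other terms of \eqref{zi} have smaller degree in $y$. So we can take $z_i=z/b_{n_i}$.
\end{proof}

\begin{remark}
For the curve \eqref{sym} with $j=2$ and $r\ge3$ the only division needed is $T^n=(T^q-T)\circ\mu+T$. Formula \eqref{zi} then gives $z=x^{q+1}-y^q+x^{q-1}y$, which for $q=2$ is the function $\theta$ of \cite{Bu}. In general the $z_i$ play the part that approximate roots play in the Abhyankar--Moh theory; see \cite{CF} for its use in coding theory. That theory is not available here, since $p$ divides the degrees of the equation in both $x$ and $y$ when $d_1>1$.
\end{remark}

Following \cite{KP}, a sequence $(a_0,\dots,a_k)$ of positive integers with greatest common divisor $1$ is \emph{telescopic} if, with $g_i=\gcd(a_0,\dots,a_i)$, the number $a_i/g_i$ lies in $\langle a_0/g_{i-1},\dots,a_{i-1}/g_{i-1}\rangle$ for $1\le i\le k$. The semigroup that it generates is then called telescopic too.

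Every integer $m$ with $0\le m<n$ has a unique expansion $m=\sum_{i=1}^kb_in_i$ with $0\le b_i<n_{i+1}/n_i=d_{i-1}/d_i$. Put
\begin{equation}\label{em}
  e_m=\prod_{i=1}^kz_i^{b_i},\qquad
  \sigma(m)=\sum_{i=1}^kb_id_i,\qquad
  w(m)=\sum_{i=1}^kb_ia_i=Mm+\sigma(m).
\end{equation}
The map $\sigma$ is a permutation of $\{0,\dots,n-1\}$. It reverses the order of the $k$ blocks of base $q$ digits of $m$.

\begin{theorem}\label{thm:main}
An admissible curve is absolutely irreducible of genus $g=(n-1)M/2$, and $x$ has a single pole $\Qi$ on it. The Weierstrass semigroup of $\Qi$ is
\[
  WS(\Qi)=\Bigl\langle\, n,\ \ \frac{Mn}{d_0}+d_1,\ \ \frac{Mn}{d_1}+d_2,\ \ \dots,\ \ \frac{Mn}{d_{k-1}}+d_k\Bigr\rangle ,
\]
where $d_0>\dots>d_k$ are the degrees of the remainders in the Euclidean algorithm for $T^n$ and $\lambda(T)$. These generators form a minimal system and a telescopic sequence.
\end{theorem}

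\begin{proof}
By Lemma~\ref{lem:z}, $e_m$ is monic of degree $m$ in $y$ and has order $w(m)$. Suppose that $w(m)\equiv w(m')\pmod n$ with $m\ne m'$, and let $i$ be the largest index at which the digits $b_i$ and $b_i'$ differ. The number $d_{i-1}$ divides $a_0,\dots,a_{i-1}$, so it divides $(b_i-b_i')a_i$. As $a_i/d_i$ is prime to $p$, it follows that $d_{i-1}/d_i$ divides $b_i-b_i'$, which is impossible.

Thus Proposition~\ref{prop:criterion} applies. It gives the irreducibility and the uniqueness of $\Qi$, and it shows that $WS(\Qi)$ consists of the numbers
\begin{equation}\label{normal}
  b_0a_0+\sum_{i=1}^kb_ia_i,\qquad b_0\ge0,\quad 0\le b_i<d_{i-1}/d_i .
\end{equation}
Hence $WS(\Qi)=\langle a_0,\dots,a_k\rangle$. Since $\sigma$ is a permutation, $\sum_m w(m)=(M+1)n(n-1)/2$, and so $g=(n-1)M/2$.

We have $\gcd(a_0,\dots,a_i)=d_i$. Write the element $(d_{i-1}/d_i)a_i$ of $WS(\Qi)$ in the form \eqref{normal}. It is divisible by $d_{i-1}$, so the argument of the first paragraph shows that $b_l=0$ for $l\ge i$. This is the telescopic condition.

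Finally, $a_1<a_2<\dots<a_k$, and $a_0<a_2$ if $k\ge2$. So an expression of $a_i$, $i\ge1$, by the other generators could involve only $a_0,\dots,a_{i-1}$. These are multiples of $d_{i-1}$, and $a_i$ is not. An expression of $a_0$ could involve only $a_1$, but $a_1$ is not a power of $p$.
\end{proof}

Proposition~\ref{prop:criterion}(b) also gives the Riemann--Roch spaces.

\begin{corollary}\label{cor:RR}
The functions $x^ie_m$ with $i\ge0$, $0\le m<n$ and $in+Mm+\sigma(m)\le s$ form a basis of $\LL(s\Qi)$.
\end{corollary}

For the curves \eqref{sym} the Euclidean algorithm can be carried out in closed form.

\begin{theorem}\label{thm:sym}
Let $q$ be any prime power and $2\le j\le r$. Put $M=q^{r-1}+\dots+q^{r-j+1}$, and let $\rho$ be the remainder of $r-1$ modulo $r-j+1$. The semigroup $WS(\Qi)$ of the curve $s_{r,1}(y)=s_{r,j}(x)$ is telescopic, and its minimal generators are
\[
\begin{array}{ll}
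  q^{r-1}\ \text{ and }\ M+q^{r-j} & \text{in all cases},\\[3pt]
  q^{j-1}M+q^{\rho} & \text{if }\rho<r-j,\\[3pt]
  q^{r-1-\rho}M+q^{\rho-1} & \text{if }\rho\ge1,\\[3pt]
  q^{r-\rho}M+1 & \text{if }\rho\ge2.
\end{array}
\]
\end{theorem}

\begin{proof}
Put $e=r-j+1$. By Proposition~\ref{prop:examples} the curve is admissible, with $\lambda=T+T^q+\dots+T^{q^{e-1}}$. The map $\sum c_iT^{q^i}\mapsto\sum c_it^i$ turns composition of $q$-polynomials over $\F_q$ into multiplication in $\F_q[t]$. Hence $d_i=q^{\delta_i}$, where the $\delta_i$ are the degrees in the Euclidean algorithm for $t^{r-1}$ and $\Phi_e=1+t+\dots+t^{e-1}$. Since $t^e\equiv1\pmod{\Phi_e}$, we have $t^{r-1}\equiv t^\rho\pmod{\Phi_e}$.

If $e=1$, the algorithm stops at $\Phi_1=1$. If $e\ge2$, the remainders after $\Phi_e$ are as follows.
\begin{itemize}
\item If $\rho=0$, the only one is $1$.
\item If $1\le\rho\le e-2$, they are $t^\rho$, then $\Phi_\rho$, and then $1$ if $\rho\ge2$.
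\item If $\rho=e-1$, they are $t^\rho-\Phi_e=-\Phi_\rho$, and then $1$ if $\rho\ge2$.
\end{itemize}
In every case $\delta_0>\dots>\delta_k$ are the distinct nonnegative numbers among
\[
  r-1,\quad r-j,\quad \rho,\quad \rho-1,\quad 0 .
\]
By Theorem~\ref{thm:main} the minimal generators are $q^{r-1}$ and $q^{r-1-\delta_{i-1}}M+q^{\delta_i}$ for $1\le i\le k$. These are the numbers listed.
\end{proof}

For $j=2$ we have $\rho=0$, and we recover Theorem~\ref{thm:known}. Five generators are needed for the first time when $r=7$ and $j=4$.

\begin{remark}
The condition $\deg\lambda<n$ in Definition~\ref{def:adm} is only a normalization. Suppose that it fails while the other conditions hold, and put $\lambda^*=\lambda\bmod T^n$. Then $x^M(\lambda(x)-\lambda^*(x))=P(x)^n$ for some $P\in K[x]$, and $\deg(A(P)-P^n)\le(M+\deg\lambda)/2\le M$. Replacing $y$ by $y-P(x)$ gives an admissible equation with $\lambda^*$ in place of $\lambda$. So Theorem~\ref{thm:main} also covers the subcovers $A(y)=s_{r,j}(x)$ of \eqref{sym} whose degree is a power of $q$.
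\end{remark}

\section{Application to codes}

The true minimum distance of one-point codes is known for the Hermitian curve \cite{YK} and for the norm-trace curve \cite{Ge}. For $j=2$, $r\ge3$, the paper \cite{Bu} estimates it by the Feng--Rao bound. We now compute it for the codes of high rate.

In this section and the next, the curve is any of those in Proposition~\ref{prop:examples}, and $K=\F_{q^r}$. Thus $n=q^{r-1}\le M$. Besides $\Qi$ there are $L=q^{2r-1}$ rational places, one for each affine rational point. They fall into $q^r$ \emph{fibres} $x=\alpha$, each with $n$ points.

\begin{definition}
Let $D$ be the sum of these $L$ places. For $s\ge0$ put $C_s=C_{\LL}(D,s\Qi)$.
\end{definition}

For $f=s_{r,2}$ these are the generalized Hermitian codes $GH_s$ of \cite{Bu}.

\begin{proposition}
For every $s\ge0$, the evaluation vectors of the functions $x^ie_m$ with $0\le i<q^r$, $0\le m<n$ and $in+w(m)\le s$ are the rows of a generator matrix of $C_s$.
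\end{proposition}

\begin{proof}
They span $C_s$, by Corollary~\ref{cor:RR} and because $x^{q^r}=x$ at the points of $D$. Suppose that $\sum_m f_m(x)e_m$ vanishes on $D$, where $\deg f_m<q^r$. On each fibre the $e_m$ are monic polynomials in $y$ of distinct degrees less than $n$, so they are linearly independent there. Hence every $f_m$ vanishes on $\F_{q^r}$, and $f_m=0$.
\end{proof}

Since $0\le\sigma(m)<n\le M$, we have
\begin{equation}\label{wbounds}
  Mm\le w(m)<M(m+1).
\end{equation}
So $w$ is strictly increasing, and its largest value is $w(n-1)=2g+n-1$. Put
\[
  u(t)=\#\{\,m:\ 0\le m<n,\ w(m)\le t\,\}.
\]

\begin{theorem}\label{thm:dist}
For $0\le t\le 2g+n-2$, the minimum distance of $C_t^\perp$ is $u(t)+1$. That is, if $t=aM+b$ with $0\le b<M$, then
\[
  d(C_t^\perp)=\begin{cases}a+1&\text{if } b<\sigma(a),\\ a+2&\text{if } b\ge\sigma(a).\end{cases}
\]
Moreover, for $1\le l\le n-u(t)$ the $l$-th generalized Hamming weight of $C_t^\perp$ is $u(t)+l$.
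\end{theorem}

\begin{proof}
Write $u=u(t)$, so that $1\le u\le n-1$ and $w(u-1)\le t$. By Corollary~\ref{cor:RR}, every function in $\LL(t\Qi)$ has degree less than $u$ in $y$. Its restriction to a fibre is a polynomial in $y$ of degree less than $u$. Hence any $u+l$ points of one fibre support a subcode of $C_t^\perp$ of dimension at least $l$. This gives the upper bounds.

For the lower bound, suppose that a nonzero word of $C_t^\perp$ has support $S$ with $|S|\le u$. Let $S$ meet $v$ fibres. Among them choose a fibre $x=\alpha$ with the fewest points of $S$, say $c+1$ points, and let $P$ be one of these. Then $v(c+1)\le u$.

On this fibre $e_0,\dots,e_c$ span the polynomials in $y$ of degree at most $c$. So some $K$-linear combination of them vanishes at the other $c$ points and not at $P$. Multiply it by the $v-1$ factors $x-\alpha'$ belonging to the other fibres that meet $S$. The product $\phi$ vanishes on $S\setminus\{P\}$ but not at $P$, and
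\[
  \ord(\phi)\le w(c)+(v-1)n .
\]
We claim that the right side is at most $w(u-1)$. If $v=1$, this holds because $c\le u-1$. If $c=0$, it holds because $(v-1)n\le(u-1)M\le w(u-1)$. Otherwise $(v-1)c\ge1$, and \eqref{wbounds} gives
\[
  w(c)+(v-1)n<M(c+v)\le M\bigl(v(c+1)-1\bigr)\le w(u-1).
\]
So $\phi\in\LL(t\Qi)$. Its evaluation vector is not orthogonal to the given word, a contradiction.

Thus $d(C_t^\perp)=u+1$, and the explicit formula follows from \eqref{wbounds}. The generalized Hamming weights increase strictly \cite{We}, so the other upper bounds are attained as well.
\end{proof}

That words of least weight in a dual code should be sought on a line is an idea of Couvreur \cite{Co}; for norm-trace curves see also \cite{BR}. What Section 2 adds is the least pole order $w(m)$ of a function of degree $m$ in $y$.

\begin{remark}\label{rem:FR}
Let us compare with the Feng--Rao bound. Theorem 6.11 of \cite{KP} states the following for a telescopic sequence whose last term $a_k$ is the largest. If $i\le d_{k-1}-1$ and the first non-gap after $t$ lies in the interval $((i-1)a_k,\,ia_k]$, then the designed Feng--Rao distance of $C_t^\perp$ is $i+1$. This is the estimate used in \cite[Proposition 3.8]{Bu}.

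Take $t=ia_k-1$ with $1\le i\le d_{k-1}-1$. Since $ia_k=w(in_k)$, Theorem~\ref{thm:dist} gives
\[
  d(C_t^\perp)=i\,n_k+1 .
\]
For the curves \eqref{sym}, $n_k=q$ when $j=2$, $r\ge3$, and $n_k=q^{r-2}$ when $j=3$, $r\ge4$. So the ratio of the true distance to the Feng--Rao bound is unbounded, even for the generalized Hermitian codes.
\end{remark}

\section{Duality}

The duals of the codes $C_s$ belong to the same family. The statement and its proof are those of \cite[Theorem 4.2]{Bu}; we repeat the short argument.

\begin{proposition}
For $0\le s\le L+2g-2$ we have $C_s^\perp=C_{L+2g-2-s}$.
\end{proposition}

\begin{proof}
The finite places of $K(x)$ are unramified, so $(dx)=(2g-2)\Qi$. The differential $dx/(x-x^{q^r})$ therefore has divisor $(L+2g-2)\Qi-D$, and its residue at each place of $D$ is $1$. Now apply \cite[Proposition 2.2.10]{St}.
\end{proof}

\begin{corollary}\label{cor:primal}
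For $L-n\le s\le L+2g-2$,
\[
  d(C_s)=n+1-u(s-L+n).
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:dist} with $t=L+2g-2-s$. Replacing each digit $b_i$ in \eqref{em} by $d_{i-1}/d_i-1-b_i$ shows that $w(m)+w(n-1-m)=2g+n-1$. So $w(m)\le t$ if and only if $w(n-1-m)>s-L+n$. Hence $u(t)=n-u(s-L+n)$.
\end{proof}

For $s>L+2g-2$ the code $C_s$ is the whole space. So the corollary covers every nontrivial code for which the Goppa bound $L-s$ is not positive.

\section{Explicit computations}

The first table lists some values given by Theorem~\ref{thm:sym} for $q=2$.
\begin{center}
\begin{tabular}{|c|c|c|l|}
\hline
$r$ & $j$ & $g$ & minimal generators of $WS(\Qi)$\\
\hline
4 & 2 & 28 & $8,\ 12,\ 17$\\
4 & 3 & 42 & $8,\ 14,\ 49$\\
5 & 3 & 180 & $16,\ 28,\ 98,\ 193$\\
5 & 4 & 210 & $16,\ 30,\ 225$\\
6 & 4 & 868 & $32,\ 60,\ 450,\ 897$\\
7 & 4 & 3528 & $64,\ 120,\ 900,\ 1794,\ 3585$\\
\hline
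\end{tabular}
\end{center}
In the second row, formula \eqref{zi} gives the function $y^4+xy^3+x^3y^2+x^7$ of order $49$.

The first row belongs to the codes of length $128$ over $\F_{16}$ from \cite{Bu}. Here $w$ takes the values $0,12,17,29,34,46,51,63$, and Theorem~\ref{thm:dist} compares with the Feng--Rao bound as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$t$ & 0--11 & 12--16 & 17--28 & 29--33 & 34--45 & 46--50\\
\hline
Feng--Rao bound & 2 & 2 & 3 & 3 & 4 & 4\\
\hline
$d(C_t^\perp)$ & 2 & 3 & 4 & 5 & 6 & 7\\
\hline
\end{tabular}
\end{center}

The semigroups in Theorem~\ref{thm:main} and in \cite{BC,BST} are all telescopic. One may therefore expect the same for every irreducible curve $s_{r,1}(y)=f(x)$ with $f$ as in \eqref{mvsp}. This is false. In particular, the condition $c_{\{0,\dots,j-1\}}\ne0$ in Proposition~\ref{prop:examples} cannot be dropped.

\begin{proposition}\label{prop:counter}
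Let $q=2$, $r=5$, and let $f$ be the sum of the monomials $x^{[S]}$ over the cyclic shifts $S$ of $\{0,1,3\}$. The resulting curve
\[
  y^{16}+y^8+y^4+y^2+y=x^{26}+x^{22}+x^{21}+x^{13}+x^{11}
\]
has $WS(\Qi)=\langle16,26,140,150,165,175,185\rangle$. This semigroup is not telescopic.
\end{proposition}

\begin{proof}
By \cite[Section 2]{BC}, the curve is absolutely irreducible of genus $(2^4-1)(21-1)/2=150$, and the pole of $x$ is totally ramified. Put $x=\tau^{16}$. As in Lemma~\ref{lem:y}, $\ord(y)=26$ and
\[
  y=\tau^{26}+\tau^{22}+\tau^{21}+O(13).
\]
Squaring this expansion repeatedly and multiplying out, we find
\begin{align*}
  U&:=y^8+x^{13}+x^{11}+x^4y^4+x^3y^4+x^6y^2\\
   &\phantom{:}=\tau^{140}+\tau^{138}+\tau^{136}+\tau^{132}+O(122),\\
  V&:=xU+y^6+x^8y+x^3y^4=\tau^{150}+\tau^{149}+O(146),
\end{align*}
and then
\begin{align*}
  yU+xV&=\tau^{165}+O(164),\\
  yV+x^{11}&=\tau^{175}+O(172),\\
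  y^2U+x^{12}+x^7y^3+x^3U&=\tau^{185}+O(184).
\end{align*}
So $WS(\Qi)$ contains the semigroup $\Lambda$ in the statement. Now $\Lambda$ contains the sixteen numbers
\[
  26b\ \text{ and }\ 185+26b\quad(0\le b\le5),\qquad 140,\ 150,\ 165,\ 175 .
\]
They are pairwise incongruent modulo $16$, and their sum is $2520$. Hence $\Lambda$ has at most $2520/16-15/2=150$ gaps. It follows that $\Lambda=WS(\Qi)$, and that each of the sixteen numbers is the least element of $\Lambda$ in its residue class. None of $26$, $140$, $150$, $165$, $175$, $185$ is a sum of two nonzero numbers from this list. So all seven generators are minimal.

It remains to recall why a telescopic semigroup with $l$ minimal generators has least positive element at least $2^{l-1}$, as this excludes $l=7$. Such a semigroup is built from $\mathbb N_0$ by steps $\Gamma\mapsto d\,\Gamma+\mathbb N_0a$, where $d\ge2$ and $0\ne a\in\Gamma$. No step lowers the least positive element. If $a$ is a minimal generator of $\Gamma$, then $da$ becomes superfluous and the number of minimal generators does not grow. Otherwise that number grows by at most one, and the least positive element at least doubles.
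\end{proof}

\section{Conclusion}

We found the Weierstrass semigroup at infinity, and bases of the spaces $\LL(s\Qi)$, for all the curves $s_{r,1}(y)=s_{r,j}(x)$ and more generally for all admissible curves. The generators are given by the Euclidean algorithm for two $q$-polynomials. For the one-point codes $C_s$ we obtained the true minimum distance whenever $s\ge q^{2r-1}-q^{r-1}$.

Two questions remain open. First, we have no formula for the semigroup when $f$ is an arbitrary polynomial of the form \eqref{mvsp}; by Proposition~\ref{prop:counter}, such a formula would have to allow semigroups that are not telescopic. Second, we have not determined $d(C_s)$ for $s<L-n$. In that range the Goppa bound and products of factors $x-\alpha$ give $L-s\le d(C_s)\le n\lceil(L-s)/n\rceil$.

\end{document}
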